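\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Extended anyons and their zero-radius limit]
{Schr\"odinger operators for extended anyons and composite particles in the zero-radius limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81Q10, 81V27; Secondary 32W05}

\begin{abstract}
The zero-radius limit of the Hamiltonian of $N$ extended anyons is found for every $N$ and every statistics parameter $\alpha>0$. The main case is the attractive supersymmetric coupling, at which each pair of particles has a zero-energy state. In a confining potential we prove norm resolvent convergence to a direct sum of point-flux Hamiltonians, indexed by the partitions of the particles into singletons and clusters of at least $2/\alpha$ members. Each cluster becomes a stable point particle with an explicit finite-dimensional space of internal states. In particular, the limit exists in the original Hilbert space if and only if $\alpha N<2$. In a harmonic trap the ground state energy tends to $\max\{2,\,2N-\alpha N(N-1)\}$.
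\end{abstract}

\keywords{Anyons, point interaction, Pauli operator, zero-energy resonance, norm resolvent convergence, unitarity bound}
\maketitle

\section{Introduction}

Anyons are planar particles whose exchange multiplies the wave function by a phase $e^{i\pi\alpha}$. They are usually modelled as bosons carrying Aharonov--Bohm fluxes; see the survey \cite{L}. This leads to the expression
\begin{equation}\label{Formal}
 \sum_{j=1}^N\Big(-i\nabla_j-\alpha\sum_{k\ne j}\frac{(z_j-z_k)^\perp}{|z_j-z_k|^2}\Big)^2+V .
\end{equation}
As in other zero-range models \cite{AGHH}, it defines an operator only after conditions at the collisions have been chosen. For two identical particles and $0<\alpha<1$ there is a one-parameter family of such conditions \cite{CO}. Two of them are scale invariant: at distance $r$ the wave function behaves either as $r^{\alpha}$ or as $r^{-\alpha}$. The second condition describes anyons at a binding resonance. It corresponds to the self-dual Chern--Simons theory of Jackiw and Pi \cite{JP}, and a multicomponent version has recently been proposed as a model of anyon superconductivity \cite{Li}.

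It is much less clear what the resonant condition means for many particles. The harmonic trap $V=|z|^2$ shows the difficulty. Away from the collisions, the function
\begin{equation}\label{Chiral}
 e^{-|z|^2/2}\prod_{j<k}|z_j-z_k|^{-\alpha}
\end{equation}
solves the eigenvalue equation for \eqref{Formal} with energy $2N-\alpha N(N-1)$. If $\alpha N>2$, this number is smaller than the energy $2$ of the centre of mass alone, which is known as the unitarity bound. Moreover, \eqref{Chiral} is not square integrable once $\alpha N\ge2$.

Doroud, Tong and Turner \cite{DTT} noticed that the Jackiw--Pi vortices appear exactly at $\alpha N=2$. They conjectured that these vortices are bound states of anyons which move as a single particle. For $\alpha=1/K$, Turner \cite{Tu} argued that $2K$ anyons form a point-like particle which decouples from the others as a short-distance cutoff is removed. These arguments are not proofs, and in both papers the states beyond the unitarity bound are discarded.

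The natural way to decide such questions is to smear each flux over a disc of radius $\eps$, add a Pauli term with a coupling constant $g$, and let $\eps\to0$. This is the model of extended anyons \cite{CMO,M,ALG}. The resonant condition corresponds to the supersymmetric value $g=-2$. The two-body problem reduces to a single shrinking flux, for which norm resolvent convergence was studied by Tamura \cite{T1,T2}; see also \cite{EV,P}. The many-body limits in \cite{LR,ALG} concern the regime $\alpha\sim1/N\to0$ with $g\ge0$. Ataei, Lundholm and Girardot \cite[Section~1.3]{ALG} stress that the self-adjoint realizations of \eqref{Formal} are poorly understood for general $N$, and they assert that \eqref{Chiral} can be included consistently only in the case $N=2$. To our knowledge, the norm resolvent limit at $g=-2$ has not been determined for any $N\ge3$.

In this paper we determine it for all $N$ and $\alpha$. Every group of at least $2/\alpha$ particles can fuse into a point particle. The limit is the direct sum of the Hamiltonians of all possible mixtures of such particles, and there are no transitions between the summands. Thus the predicted particle at the unitarity bound exists, and in this model the states beyond the bound survive as further species. For completeness we also treat $g\ne-2$, which is much easier.

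That a zero-range limit is governed by the zero-energy states of the unscaled operator is a classical principle \cite{AGHH}. Here it has to be applied to all clusters and all intermediate scales at once. This is possible because the zero-energy states are of Aharonov--Casher type \cite{AC}, so that H\"ormander's estimate \cite{H} reduces the problem to holomorphic polynomials. We control these by a three-annulus argument of the kind used in geometric analysis, for instance in \cite{DS}. Trial functions come from a cutoff construction in the spirit of \cite{OT} and a count of dimensions. Our notion of convergence is close to that of \cite{KS}.

\section{Statement of the Problem, Main Results and Discussion}\label{S2}

We identify the plane with $\C$ and fix $N\ge2$ and $\alpha>0$. Put $X=\C^N$. Let $\varrho\ge0$ be a bounded radial function with integral one, supported in the unit disc. We set
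\[
 w=\varrho*\log|\cdot|,\qquad w_\eps(\zeta)=w(\zeta/\eps)+\log\eps,\qquad
 \phi_\eps(z)=\alpha\sum_{j<k}w_\eps(z_j-z_k).
\]
Let $V\ge0$ be a continuous function on $X$. We call it \emph{confining} if $V(z)\to\infty$ as $|z|\to\infty$. Our object is the family of self-adjoint operators
\[
 H^g_\eps=\sum_{j=1}^N(-i\nabla_j-\nabla_j^\perp\phi_\eps)^2+\frac g2\,\Delta\phi_\eps+V
\]
in $L^2(X)$, defined by their quadratic forms. For uniform discs this is the Hamiltonian of \cite{ALG}, up to complex conjugation. Integration by parts gives
\begin{equation}\label{Pauli}
 \sum_j\|(-i\nabla_j-\nabla_j^\perp\phi_\eps)\psi\|^2-\int\Delta\phi_\eps\,|\psi|^2=\|D_\eps\psi\|^2,
 \qquad D_\eps=2e^{-\phi_\eps}\,\db\,e^{\phi_\eps},
\end{equation}
where $\db$ is the vector of antiholomorphic derivatives in orthonormal coordinates. Hence $H_\eps=H_\eps^{-2}$ has the form $q_\eps[\psi]=\|D_\eps\psi\|^2+\|V^{1/2}\psi\|^2$.

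We first describe the limit operators. A partition of $\{1,\dots,N\}$ determines the subspace $S\subset X$ on which the coordinates in each block coincide. We use $S$ to label the partition, and we write $z=x+y$ with $x\in S$, $y\in S^\perp$. Let $Z_a$ be the common value of the coordinates of $x$ in the block $a$. Put
\[
 \sigma_S(x)=\alpha\sum_{\{a,b\}}|a||b|\log|Z_a-Z_b|,\qquad S^\circ=\{x\in S\colon\sigma_S(x)>-\infty\},
\]
where the sum runs over pairs of distinct blocks. Let $D_S=2e^{-\sigma_S}\db\,e^{\sigma_S}$ act on distributions in $S^\circ$. We denote by $H_S$ the operator in $L^2(S)$ associated with the closed form
\[
 q_S[\Psi]=\|D_S\Psi\|^2_{L^2(S^\circ)}+\int_SV|\Psi|^2
\]
on its maximal domain. Since $|x|^2=\sum|a||Z_a|^2$, this operator describes point particles with relative masses $|a|$ and mutual fluxes $2\pi\alpha|a||b|$. In particular, $H_X$ is a self-adjoint realization of \eqref{Formal}.

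Next we describe the internal states. All polynomials in this paper are holomorphic. Let $\cZ_k$ consist of the polynomials $p$ on $\C^k$ which are invariant under common translations of the variables and satisfy
\begin{equation}\label{Degrees}
 \deg_S p\le\alpha\nu_S-r+1
\end{equation}
for every partition $S$ of $\{1,\dots,k\}$ into $r\ge2$ blocks. Here $\nu_S$ is the number of pairs of indices lying in different blocks, and $\deg_Sp$ is the degree of $p(x+y)$ in $x$. Thus $\cZ_1=\C$, and for $k\ge2$
\begin{equation}\label{Threshold}
 \cZ_k\ne\{0\}\iff 1\in\cZ_k\iff\alpha k\ge2 .
\end{equation}
Indeed, the partition into singletons gives $\deg p\le(k-1)(\alpha k/2-1)$, while $\nu_S\ge k(r-1)/2$ for every partition.

Return to the partitions of $\{1,\dots,N\}$. We regard $\cZ_S=\bigotimes_a\cZ_{|a|}$ as a space of polynomials on $S^\perp$. Let $\phi_\eps^S(y)$ be the part of $\phi_\eps$ which comes from pairs inside the blocks. Finally, let $P_\eps^S$ be the orthogonal projection in $L^2(S^\perp)$ onto
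\[
 \big\{\mathbf 1_{\{|y|<1\}}\,p\,e^{-\phi_\eps^S}\colon p\in\cZ_S\big\}.
\]
We shall see that the unit vectors of this space concentrate at $y=0$. Tensor products below refer to the decomposition $L^2(X)=L^2(S)\otimes L^2(S^\perp)$.

\begin{thms}\label{T1}
Let $g=-2$. For all $N\ge2$ and $\alpha>0$ the following holds as $\eps\to0$.
\begin{itemize}
\item[A1.] If $V$ is confining, then each $H_S$ has compact resolvent and
\begin{equation}\label{Main}
 \Big\|(H_\eps-\lambda)^{-1}-\sum_S(H_S-\lambda)^{-1}\otimes P_\eps^S\Big\|\to0,
 \qquad\lambda\in\C\setminus[0,\infty).
\end{equation}
For every $j$, the $j$-th eigenvalue of $H_\eps$ converges to the $j$-th eigenvalue of $\bigoplus_SH_S\otimes I_{\cZ_S}$, multiplicities being counted.
\item[A2.] Let $V$ be not necessarily confining. For every $S$, every $\Psi\in L^2(S)$ and every bounded continuous function $f$ on $[0,\infty)$,
\[
 \big\|f(H_\eps)(\Psi\otimes\omega)-(f(H_S)\Psi)\otimes\omega\big\|\to0
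\]
uniformly over the unit vectors $\omega$ in the range of $P_\eps^S$.
\end{itemize}
\end{thms}

By \eqref{Threshold}, a partition contributes exactly when each of its blocks is a singleton or has at least $2/\alpha$ elements. The limit does not depend on $\varrho$. With $f(s)=e^{-its}$, case A2 says that on a fixed time scale the clusters move as point particles and neither break up nor change their internal state.

The value $g=-2$ separates two simpler regimes.

\begin{thms}\label{T2}
Let $V$ be confining.
\begin{itemize}
\item[B1.] If $g>-2$, then $H^g_\eps$ converges in the norm resolvent sense to the Friedrichs extension $H^F$ of \eqref{Formal} from $C_c^\infty(X^\circ)$.
\item[B2.] If $g<-2$, then $\inf\operatorname{spec}H_\eps^g\le-c\eps^{-2}$ for some $c>0$ and all small $\eps$.
\end{itemize}
\end{thms}

Our last result settles the example from the Introduction.

\begin{thms}\label{T3}
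If $V=|z|^2$, then
\[
 \lim_{\eps\to0}\inf\operatorname{spec}H_\eps=\max\{2,\ 2N-\alpha N(N-1)\}.
\]
For $\alpha N<2$, the function \eqref{Chiral} is a ground state of $H_X$.
\end{thms}

If $V$ is symmetric, the resolvent and the sum in \eqref{Main} both commute with permutations. Hence \eqref{Main} can be restricted to bosonic wave functions. We do not obtain a rate of convergence. Some special cases deserve comment.

\smallskip
\paragraph{\textit{Below the unitarity bound.}}
Case A2 with $S=X$ shows that $H_\eps\to H_X$ in the strong resolvent sense for all $\alpha$ and $N$. For $\lambda=-1$ all terms of the sum in \eqref{Main} are nonnegative, and their norms do not depend on $\eps$. So, for confining $V$, the resolvents of $H_\eps$ converge in norm in $L^2(X)$ if and only if $\alpha N<2$.

\smallskip
\paragraph{\textit{Three anyons.}}
Let $N=3$ and $\alpha<1$. For $\alpha<2/3$ the limit is $H_X$. For $\alpha\ge2/3$ it has one more summand, the operator $-\frac13\Delta_Z+V(Z,Z,Z)$. It describes a point-like trimer, although no pair of particles is bound.

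\smallskip
\paragraph{\textit{Chern--Simons values.}}
Let $\alpha=1/K$ with $K$ an integer. Then $\cZ_{2K}=\C$. If $|a|=2K$, then $\alpha|a||b|$ is an integer for every other block $b$, and the corresponding flux is removed by a gauge transformation. The cluster therefore interacts with the other particles only through $V$. This is the particle predicted in \cite{DTT,Tu}. We make no claim about its relation to the classical vortices.

\section{Threshold States}\label{S3}

We shall argue by induction on the number of interacting pairs, so a more general setting is convenient. Let $X$ be a finite-dimensional complex Hilbert space, $\cA$ a finite family of nonzero linear forms on $X$, and $\phi_\eps=\alpha\sum_{\ell\in\cA}w_\eps\circ\ell$. A \emph{flat} is an intersection of kernels of some of these forms. The largest flat is $X$, and we denote the smallest one by $T$. For a flat $S$ let $\cA^S=\{\ell\in\cA\colon\ell|_S=0\}$, $\nu_S=|\cA\setminus\cA^S|$, and
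\[
 \phi_\eps^S(y)=\alpha\sum_{\ell\in\cA^S}w_\eps(\ell(y)),\qquad
 \sigma_S(x)=\alpha\sum_{\ell\notin\cA^S}\log|\ell(x)| .
\]
For the forms $z_j-z_k$ this is the notation of Section~\ref{S2}. We omit the index $\eps$ when $\eps=1$. Dimensions are complex, and $L^2(\{0\})=\C$. Let $B_r=\{|z|<r\}$, and let $\cP_m$ be the space of homogeneous polynomials of degree $m$ on $X$. We fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

The function $w_\eps$ is radial and subharmonic, and it equals $\log|\zeta|$ for $|\zeta|\ge\eps$. Moreover,
\begin{equation}\label{W}
 \big|w_\eps(\zeta)-\log\max\{|\zeta|,\eps\}\big|\le C,\qquad 0\le w_\eps(2\zeta)-w_\eps(\zeta)\le\log2 .
\end{equation}
The weight $e^{-2\phi_\eps}$ is invariant under $z\mapsto e^{it}z$. Hence the homogeneous components of a holomorphic function are orthogonal in $L^2(B_r,e^{-2\phi_\eps})$. By \eqref{W}, for $h\in\cP_m$ and any measurable set $E$,
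\begin{equation}\label{Doubling}
 C^{-1}4^m\int_E|h|^2e^{-2\phi_\eps}\le\int_{2E}|h|^2e^{-2\phi_\eps}\le C\,4^m\int_E|h|^2e^{-2\phi_\eps},
\end{equation}
where $C$ does not depend on $m$, $E$ or $\eps$.

\begin{defn}\label{DefZ}
A polynomial $p$ on $S^\perp$ is a threshold state over $S$ if
\[
 \int_{|y|<R}|p|^2e^{-2\phi^S}dy=O(R^\delta)\quad\text{as }R\to\infty,\quad\text{for every }\delta>0 .
\]
\end{defn}

The definition covers both the bound states at zero energy and the resonances whose norm diverges logarithmically. From now on $\cZ_S$ denotes the space of threshold states; Lemma~\ref{LemZ} will show that this agrees with Section~\ref{S2}. The space is spanned by homogeneous polynomials. It is finite-dimensional, because the weight is bounded below by a power of $1+|y|$.

For each $S$ and $\eps$, choose an orthonormal basis of the range of $P_\eps^S$ of the form
\[
 \omega_\eps^c=\mathbf 1_{\{|y|<1\}}\,p_\eps^c\,e^{-\phi_\eps^S},
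\]
where $p^c_\eps\in\cZ_S$ is homogeneous of a degree $d_c$ independent of $\eps$. We call the index $c$ a \emph{channel} over $S$. In a formula containing $c$, the letter $S$ always denotes its flat. The map $J_\eps^c\Psi=\Psi\otimes\omega_\eps^c$ is an isometry from $L^2(S)$ into $L^2(X)$. A channel is \emph{concentrating} if
\begin{equation}\label{Conc}
 \lim_{\eps\to0}\int_{|y|>\delta}|\omega_\eps^c|^2\,dy=0\qquad\text{for every }\delta>0 .
\end{equation}

Given a sequence $\eps_n\to0$, we write $n$ for the index $\eps_n$. For concentrating channels and bounded continuous $\theta$ on $X$ we have
\begin{equation}\label{J}
 \|\theta J_n^c\Psi-J_n^c(\theta|_S\Psi)\|\to0,\qquad
 \la J_n^c\Psi,J_n^{c'}\Psi'\ra\to0\quad\text{if }c\ne c'.
\end{equation}
The first relation follows from \eqref{Conc}. The second is clear when $S=S'$. Otherwise we may assume that $S\not\subset S'$ and, by density, that $\Psi$ has compact support disjoint from $S'$. It then suffices to apply the first relation with $\theta=1$ on this support and $\theta=0$ on $S'$.

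\begin{defn}
A bounded sequence $\psi_n\in L^2(X)$ splits with profiles $\Psi_c\in L^2(S)$ if $\|\psi_n-\sum_cJ_n^c\Psi_c\|\to0$, the sum being taken over the concentrating channels. It is tight if each of its subsequences has a further subsequence which splits. A sequence splits, or is tight, locally in an open set $U$ if $\theta\psi_n$ has this property for every $\theta\in C_c(U)$.
\end{defn}

We list some consequences of \eqref{J}. The profiles are the weak limits of $(J_n^c)^*\psi_n$. If $\psi_n$ and $\psi_n'$ split, then
\begin{equation}\label{Mass}
 \int_X\theta\,\bar\psi_n\psi_n'\to\sum_c\int_S\theta\,\bar\Psi_c\Psi_c'
\end{equation}
for bounded continuous $\theta$. This remains true for the indicator of $B_r$, since the limit measures do not charge its boundary.

Tight sequences form a linear space which is stable under multiplication by bounded continuous functions. This space is closed for the seminorm $\limsup\|\psi_n\|$. To see this, pass to a diagonal subsequence along which all the approximating sequences split; their profiles are Cauchy by \eqref{Mass}. Finally, local tightness can be checked near each point, and a locally tight sequence has a subsequence which splits locally, with profiles in $L^2_{\rm loc}(S\cap U)$.

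\begin{lem}\label{LemProfile}
Let $c$ be a concentrating channel over $S$.

(i) Let $\psi_n=f_ne^{-\phi_n}$ be bounded in $L^2(X)$ and $(J_n^c)^*\psi_n\wto\Psi$. If $W\Subset S^\circ$ is open and $\delta>0$ is small, then
\begin{equation}\label{Profile}
 \int_{|y|<\delta}f_n(\,\cdot+y)\,\overline{p_n^c(y)}\,e^{-2\phi_n^S(y)}dy\wto e^{\sigma_S}\Psi\quad\text{in }L^2(W).
\end{equation}

(ii) Let $h_n\in\cP_m$, and let $h_ne^{-\phi_n}$ split locally in an open set containing $S^\circ$. Then $\Psi_c=F_ce^{-\sigma_S}$, where $F_c$ is a homogeneous polynomial of degree $m-d_c$. Moreover, $F_c=0$ unless $0\le m-d_c\le\sup_n\deg_Sh_n$.
\end{lem}

\begin{proof}
On $W\times\{|y|<\delta\}$ we have $\phi_n=\phi_n^S+u$ for large $n$, where $u$ is smooth, bounded, independent of $n$, and equal to $\sigma_S$ on $W$. The scalar product of $\Psi'\in C_c(W)$ with the left side of \eqref{Profile} is $\la\mathbf 1_{\{|y|<\delta\}}e^uJ_n^c\Psi',\psi_n\ra$. By \eqref{Conc} it tends to $\la e^{\sigma_S}\Psi',\Psi\ra$, which proves (i).

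For (ii), apply (i) to $\theta h_ne^{-\phi_n}$ with $\theta=1$ near $\overline W$. The integral in \eqref{Profile} sees only the part of $h_n$ of degree $d_c$ in $y$. It is therefore a homogeneous polynomial of degree $m-d_c$ in $x$, and it vanishes if that part is absent. These properties pass to the limit.
\end{proof}

The next lemma shows that holomorphic functions lose no mass outside the channels.

\begin{lem}\label{LemTight}
(i) All channels are concentrating.

(ii) If the functions $h_n$ are holomorphic in an open set $U$ and $h_ne^{-\phi_n}$ is bounded in $L^2_{\rm loc}(U)$, then $h_ne^{-\phi_n}$ is locally tight in $U$.
\end{lem}

\begin{proof}
We use induction on $|\cA|$, for all spaces $X$ and all sequences $\eps_n\to0$ simultaneously. For $\cA=\emptyset$ the lemma is Montel's theorem.

\smallskip\noindent\textit{Step 1: points outside $T$.}
If $S\ne T$, then $\cA^S$ is smaller than $\cA$. Its channels are the channels of $\cA$ over the flats containing $S$. Hence (i) holds over $S$. A point outside $T$ belongs to $S^\circ$ for some $S\ne T$. Near this point $\phi_n-\phi_n^S$ is smooth and independent of large $n$. The induction hypothesis therefore gives local tightness in $U\setminus T$.

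\smallskip\noindent\textit{Step 2: a convexity inequality.}
In Steps 2 and 3 we assume that $T=\{0\}$ and fix $m$. For $h\in\cP_m$ put
\[
 M(h,R)=\int_{B_R}|h|^2e^{-2\phi},\qquad a_j(h)=M(h,2^{j+1})-M(h,2^j).
\]
By scaling, $\int_{B_r}|h|^2e^{-2\phi_\eps}$ equals $M(h,r/\eps)$ times a factor independent of $h$ and $r$.

Take nonzero $h_n\in\cP_m$ and $j_n\to\infty$. Put $\eps_n=2^{-j_n}$ and normalize $h_ne^{-\phi_n}$ in $L^2(B_2\setminus B_1)$. By \eqref{Doubling} and Step~1, a subsequence splits locally in $X\setminus\{0\}$. Its profiles are homogeneous by Lemma~\ref{LemProfile}. So \eqref{Mass} gives, along this subsequence,
\begin{equation}\label{Shells}
 \frac{a_{j_n\pm1}(h_n)}{a_{j_n}(h_n)}\to\sum_cs_c\,2^{\pm e_c},\qquad
 e_c=2(m-d_c+\dim S-\alpha\nu_S).
\end{equation}
Here the sum runs over the channels with $S\ne\{0\}$, and $s_c$ is the integral of $|\Psi_c|^2$ over $1<|x|<2$. In particular $\sum s_c=1$.

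Let $\eta>0$ differ from all the numbers $e_c$, and put $b_j=2^{-\eta j}a_j$. There exists $j_0(\eta)$ such that
\begin{equation}\label{Convex}
 b_{j-1}(h)+b_{j+1}(h)\ge2b_j(h)\qquad\text{for all }h\in\cP_m,\ j\ge j_0(\eta).
\end{equation}
Otherwise \eqref{Shells} would give $\sum s_c(2^{\eta-e_c}+2^{e_c-\eta})\le2$, which is false. By \eqref{Convex}, if $b_{j+1}(h)>b_j(h)$ for one $j\ge j_0(\eta)$, then this holds for all larger $j$, and $b_j(h)\to\infty$.

\smallskip\noindent\textit{Step 3: polynomials of fixed degree.}
Let $p\in\cZ_{\{0\}}\cap\cP_m$ be nonzero. Then $b_j(p)\to0$, so $a_{j+1}(p)\le2^\eta a_j(p)$ for $j\ge j_0(\eta)$. It follows that
\[
 \frac{a_j(p)}{M(p,2^j)}\le\Big(\sum_{i=1}^{j-j_0(\eta)}2^{-\eta i}\Big)^{-1}\to2^\eta-1\qquad(j\to\infty).
\]
Since $\eta$ can be arbitrarily small, the left side tends to zero uniformly in $p$. For fixed $\delta$, the region $\delta/\eps<|z|<1/\eps$ is covered by a bounded number of dyadic shells. This proves (i) over $\{0\}$.

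Let $Y$ be a fixed linear complement of $\cZ_{\{0\}}\cap\cP_m$ in $\cP_m$. For nonzero $h\in Y$, the sequence $b_j(h)$ is unbounded if $\eta$ is small enough. Thus $b_{j+1}(h)>b_j(h)$ for some $j\ge j_0(\eta)$. This inequality persists for nearby $h$ and for larger $j$. By compactness of the unit sphere of $Y$, there are $\eta>0$ and $j_1$ such that $a_{j+1}\ge2^\eta a_j$ on $Y$ for all $j\ge j_1$. Also $M(\cdot,2^{j_1})\le Ca_{j_1}$, since the dimension is finite. Summing the geometric series and rescaling, we obtain
\begin{equation}\label{NoConc}
 \int_{B_\delta}|h|^2e^{-2\phi_\eps}\le C\delta^\eta\int_{B_1}|h|^2e^{-2\phi_\eps},\qquad h\in Y,\quad\eps\le\delta\le1 .
\end{equation}

Now let $h_n\in\cP_m$ be bounded in $L^2(B_1,e^{-2\phi_n})$. Write $h_n=p_n+r_n$ with $p_n\in\cZ_{\{0\}}$ and $r_n\in Y$. By \eqref{Conc} and \eqref{NoConc}, the angle between these two subspaces tends to $\pi/2$. So both parts are bounded. The function $\mathbf 1_{B_1}p_ne^{-\phi_n}$ is a combination of the $\omega_n^c$ over $\{0\}$ with bounded coefficients, and hence is tight. The sequence $r_ne^{-\phi_n}$ is locally tight away from the origin by Step~1, and uniformly small near the origin by \eqref{NoConc}. Therefore $h_ne^{-\phi_n}$ is locally tight in $B_1$.

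\smallskip\noindent\textit{Step 4: the general case.}
Let $T$ be arbitrary. Steps 1--3 apply to the restrictions of the forms to $T^\perp$, and the functions $\omega_\eps^c$ are unchanged. This completes the proof of (i).

It remains to prove (ii) near a point of $T$. After a translation along $T$, this point is the origin and $B_{2r}\Subset U$ for some $r<1$. By orthogonality and \eqref{Doubling}, the Taylor terms of $h_n$ of degree greater than $m$ have total norm at most $C2^{-m}$ in $L^2(B_r,e^{-2\phi_n})$. So it suffices to consider $h_n\in\cP_m$. Such a sequence is bounded on every ball by \eqref{Doubling}.

Expand $h_n=\sum_\gamma x^\gamma h_{n,\gamma}(y)$ in orthonormal coordinates $x$ on $T$. The monomials $x^\gamma$ are orthogonal on the unit ball. Hence each $h_{n,\gamma}$ is bounded in the weighted norm on the unit ball of $T^\perp$, and Step~3 applies to it. Taking the tensor product with a fixed function of $x$ preserves splitting, so the proof is complete.
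\end{proof}

\begin{lem}\label{LemZ}
If $T=\{0\}$, then $p\in\cZ_{\{0\}}$ if and only if $\deg_Sp\le\alpha\nu_S-\dim S$ for all flats $S\ne\{0\}$. For the forms $z_j-z_k$, Definition~\ref{DefZ} gives the spaces $\cZ_S$ of Section~\ref{S2}.
\end{lem}

\begin{proof}
We may assume that $p$ is homogeneous and nonzero. On the set $\{R<|x|<2R,\ |y|<1\}$ the weight $e^{-2\phi}$ is at least $cR^{-2\alpha\nu_S}$. The integral of $|p|^2$ over this set is at least $cR^{2\deg_Sp+2\dim S}$. Hence the inequalities are necessary.

Conversely, suppose they hold, and use \eqref{Shells} with $h_n=p$. By Lemma~\ref{LemProfile}\,(ii), $s_c\ne0$ only if $e_c\le0$. Thus $\limsup a_{j+1}(p)/a_j(p)\le1$, and $p$ is a threshold state.

For a single block this criterion is \eqref{Degrees}. For several blocks the weight is a product, so products of threshold states are threshold states. In the other direction, write $p=\sum_ip_i(y')r_i(y'')$, where $y'$ are the variables of one block and the $r_i$ are orthonormal in the weighted norm on $|y''|<1$. Integration over $\{|y'|<R,\ |y''|<1\}$ shows that each $p_i$ is a threshold state. This holds for every block, so $p$ lies in the tensor product.
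\end{proof}

\section{Auxiliary Statements}

We need three results from complex analysis; see also \cite{D}. Let $B$ be a ball and $\Phi\not\equiv-\infty$ a plurisubharmonic function on $B$.

\begin{itemize}
\item[(H)] \emph{H\"ormander's estimate} \cite{H}. Let $\tau$ be smooth and strictly plurisubharmonic near $\overline B$, and let $v$ be a $\db$-closed $(0,1)$-form. There is a solution of $\db u=v$ with
\[
 \int_B|u|^2e^{-\Phi-\tau}\le\int_B|v|_\tau^2\,e^{-\Phi-\tau},
\]
provided the right side is finite. Here $|v|_\tau$ is the norm given by the inverse of the complex Hessian of $\tau$.
\item[(N)] \emph{Nadel's theorem} \cite{Na}. At each point of $B$, the ideal of holomorphic germs $h$ with $|h|^2e^{-\Phi}$ locally integrable is generated by any orthonormal basis of the holomorphic functions in $L^2(B,e^{-\Phi})$.
\item[(O)] \emph{Strong openness} \cite{GZ}. If $h$ is holomorphic and $|h|^2e^{-\Phi}$ is integrable near a point, then so is $|h|^2e^{-(1+\delta)\Phi}$ for small $\delta>0$.
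\end{itemize}

Let $B$ have centre $z^0$ and radius $\delta$, and apply (H) with $\tau=|z-z^0|^2/\delta^2$. We see that every $f$ with $f,\db f\in L^2(B,e^{-\Phi})$ can be written as
\begin{equation}\label{Poincare}
 f=h+u,\qquad h\text{ holomorphic},\qquad\int_B|u|^2e^{-\Phi}\le3\delta^2\int_B|\db f|^2e^{-\Phi}.
\end{equation}
The constant does not depend on $\Phi$. We shall combine \eqref{Poincare} with a smooth partition of unity $\{\vartheta_i\}$ subordinate to balls $B^i$ of radius $\delta$, with bounded overlap and $|\nabla\vartheta_i|\le C/\delta$. We call it a $\delta$-partition.

Let $\cI_S^k$ be the space of homogeneous polynomials $F$ of degree $k$ on $S$ such that $Fe^{-\sigma_S}\in L^2_{\rm loc}(S)$. For $k<0$ we put $\cI^k_S=\{0\}$.

\begin{prop}\label{PropCore}
The functions $\theta Fe^{-\sigma_S}$ with $\theta\in C_c^\infty(S)$ and $F\in\bigcup_k\cI_S^k$ span a core of $q_S$. If $V$ is confining, then $H_S$ has compact resolvent.
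\end{prop}

\begin{proof}
Let $\Psi\in\dom q_S$ and $f=e^{\sigma_S}\Psi$. Both $f$ and its derivative $\db f$, taken in $S^\circ$, belong to $L^2_{\rm loc}(S)$. The latter is also the distributional derivative on all of $S$. Indeed, cut off the $\delta$-neighbourhood $U_\delta$ of $S\setminus S^\circ$. Locally it has volume $O(\delta^2)$, so the error in the weak formulation is at most $C\delta^{-1}\int_{U_\delta}|f|\le C\|f\|_{L^2(U_\delta)}$, which tends to zero.

To prove the first assertion we may assume that $f$ has compact support. The potential then plays no role. Take a $\delta$-partition, and let $I$ index the balls which meet both $S\setminus S^\circ$ and the support of $f$. For $i\in I$ write $f=h_i+u_i$ on $B^i$ as in \eqref{Poincare}, with $\Phi=2\sigma_S$. The function $u=\sum_I\vartheta_iu_i$ satisfies
\[
 \int(|u|^2+|\db u|^2)e^{-2\sigma_S}\le C\int_{U_{2\delta}}|\db f|^2e^{-2\sigma_S}\to0 .
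\]
It thus suffices to approximate the terms of $f-u=\sum_{i\in I}\vartheta_ih_i+\sum_{i\notin I}\vartheta_if$.

The terms with $i\notin I$ can be mollified to functions in $C_c^\infty(S^\circ)$. These have the form $\theta F$, where $F$ is a high power of $\prod_{\ell\notin\cA^S}\ell$. For the other terms, note that the spaces $\cI_S^k$ supply an orthonormal basis of the holomorphic functions in $L^2(S\cap B_R,e^{-2\sigma_S})$. By (N), $h_i$ is locally a finite combination of elements of these spaces with holomorphic coefficients. A further partition of unity gives $\vartheta_ih_i$ the required form.

Now let $V$ be confining. By \eqref{Poincare} and a $\delta$-partition, it suffices to show that a family of holomorphic functions bounded in $L^2(B,e^{-2\sigma_S})$ is precompact in this norm near each $x^0\in B$. Near $x^0$ the function $\sigma_S$ is, up to a bounded term, a sum of functions $\alpha\log|\ell(x-x^0)|$. For this sum the Taylor components at $x^0$ are orthogonal and satisfy \eqref{Doubling}. On a smaller ball the Taylor remainders are therefore uniformly small, and the Taylor polynomials lie in a finite-dimensional space.
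\end{proof}

By Lemma~\ref{LemProfile}, the profiles of polynomials of degree $m$ are described by elements of
\[
 \cT_m=\bigoplus_c\cI_S^{m-d_c}.
\]
We have to show that every element occurs. A direct construction is awkward when the threshold states are not square integrable. We therefore carry it out for a slightly larger flux and retain only its consequence for the dimension.

\begin{prop}\label{PropDim}
We have $\dim\cT_m\le\dim\cP_m$.
\end{prop}

\begin{proof}
Choose a basis in each $\cI_S^k$ and a homogeneous basis in each $\cZ_S$. There are exactly $\dim\cT_m$ triples $(S,F,p)$ formed from these bases with $\deg F+\deg p=m$.

Let $\beta=\alpha+\kappa$, and mark the weights defined with $\beta$ in place of $\alpha$ by a tilde. By (O) and homogeneity, we can fix $\kappa>0$ so that $Fe^{-\tilde\sigma_S}\in L^2_{\rm loc}(S)$ for all the triples. The forms in $\cA^S$ have no common zero on $S^\perp\setminus\{0\}$. Hence $e^{-2\tilde\phi^S}\le C(1+|y|)^{-2\kappa}e^{-2\phi^S}$, and
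\begin{equation}\label{Tail}
 \int_{|y|>L}|p|^2e^{-2\tilde\phi^S}dy\le CL^{-\kappa},\qquad L\ge1 .
\end{equation}

To each triple we assign the function
\[
 G=c_\eps F(x)p(y)\,\chi\Big(\frac{|y|}{L\eps}\Big),\qquad c_\eps=\eps^{\beta|\cA^S|-\deg p-\dim S^\perp},
\]
regarded as an element of $L^2(B_1,e^{-2\tilde\phi_\eps})$. On its support, \eqref{W} gives $e^{-w_\eps(\ell(x+y))}\le C_L|\ell(x)|^{-1}$ for $\ell\notin\cA^S$. We may therefore rescale $y$ by $\eps$ and use dominated convergence. For two triples with the same flat,
\[
 \lim_{\eps\to0}\la G,G'\ra=\int_{S\cap B_1}\bar FF'e^{-2\tilde\sigma_S}dx\int_{S^\perp}\bar pp'\,\chi(|y|/L)^2e^{-2\tilde\phi^S}dy .
\]
For different flats the limit is zero, because the measures $|G|^2e^{-2\tilde\phi_\eps}dz$ and $|G'|^2e^{-2\tilde\phi_\eps}dz$ on $B_1$ have mutually singular weak limits. So the Gram matrix of all the functions $G$ tends to a positive definite matrix as first $\eps\to0$ and then $L\to\infty$.

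It remains to show that the distance from $G$ to $\cP_m$ tends to zero in the same double limit. This is trivial if $S=X$. Otherwise put $\eta=\kappa/(4|\cA|)$ and apply (H) on $B_1$ to $v=\db G$, with
\[
 \Phi=2\tilde\phi_\eps-2\eta\sum_{\ell\in\cA^S}w_\eps\circ\ell,\qquad
 \tau=|z|^2+\eta\sum_{\ell\in\cA^S}\log\big(|\ell(y)|^2+L^2\eps^2\big).
\]
The function $\Phi$ is plurisubharmonic since $\eta<\beta$. By \eqref{W},
\[
 -C\le\Phi+\tau-2\tilde\phi_\eps\le C+\tfrac\kappa2\log L .
\]
The complex Hessian of $\tau$ is block diagonal with respect to $S\oplus S^\perp$. For $|y|\le2L\eps$, its second block is at least $c(L\eps)^{-2}$. The form $\db G$ has components only along $S^\perp$ and is supported in $L\eps\le|y|\le2L\eps$. There $|\db G|_\tau\le Cc_\eps|Fp|$.

We obtain a function $u$ such that $G-u$ is holomorphic. Dominated convergence and \eqref{Tail} give
\[
 \limsup_{\eps\to0}\int_{B_1}|u|^2e^{-2\tilde\phi_\eps}\le CL^{\kappa/2}\int_{|y|>L}|p|^2e^{-2\tilde\phi^S}dy\le CL^{-\kappa/2},
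\]
with $C$ independent of $L$. The orthogonal projection onto the functions satisfying $f(e^{it}z)=e^{imt}f(z)$ fixes $G$ and maps $G-u$ into $\cP_m$. Thus the distance in question is at most $\|u\|$. For large $L$ and small $\eps$ we get $\dim\cT_m$ linearly independent elements of $\cP_m$.
\end{proof}

\begin{prop}\label{PropLift}
Every sequence $\eps_n\to0$ has a subsequence with the following property. For each channel $c$, each $k$ and each $F\in\cI_S^k$, there are polynomials $h_n$ such that $h_ne^{-\phi_n}$ splits locally in $X$, with profile $Fe^{-\sigma_S}$ in the channel $c$ and zero profiles in all other channels.
\end{prop}

\begin{proof}
Fix $m$, and for each $n$ choose a basis of $\cP_m$ which is orthonormal in $L^2(B_1,e^{-2\phi_n})$. By \eqref{Doubling} and Lemma~\ref{LemTight}, along a subsequence each basis vector, multiplied by $e^{-\phi_n}$, splits locally in $X$. By Lemma~\ref{LemProfile}, its profiles define an element of $\cT_m$. By \eqref{Mass}, these $\dim\cP_m$ elements are orthonormal for the scalar product $\sum_c\int_{S\cap B_1}\bar F_cF_c'e^{-2\sigma_S}$. Proposition~\ref{PropDim} shows that they span $\cT_m$. It remains to take linear combinations and a diagonal subsequence in $m$.
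\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Sequences of bounded energy}
If $v_n$ is bounded in $L^2(X)$ and $(J_n^c)^*v_n\wto v_c$ for all $c$, then \eqref{J} gives
\begin{equation}\label{Bessel}
 \Big\|v_n-\sum_cJ_n^cv_c\Big\|^2=\|v_n\|^2-\sum_c\|v_c\|^2+o(1).
\end{equation}
The same holds for vector-valued functions. Let $D_n^S\psi$ denote the components of $D_n\psi$ along $S$.

\begin{prop}\label{PropEnergy}
Let $q_n[\psi_n]+\|\psi_n\|^2$ be bounded, and let $(J_n^c)^*\psi_n\wto\Psi_c$ for all $c$. Then $\Psi_c\in\dom q_S$,
\begin{equation}\label{Weak}
 (J_n^c)^*D_n^S\psi_n\wto D_S\Psi_c,\qquad(J_n^c)^*V^{1/2}\psi_n\wto V^{1/2}\Psi_c,
\end{equation}
and $\liminf q_n[\psi_n]\ge\sum_cq_S[\Psi_c]$. If $V$ is confining, then $\psi_n$ splits.
\end{prop}

\begin{proof}
The sequences in \eqref{Weak} are bounded, so we only need to identify their weak limit points. Write $\psi_n=f_ne^{-\phi_n}$. Apply Lemma~\ref{LemProfile}\,(i) to $\psi_n$ and to $D_n^S\psi_n=2(\db_xf_n)e^{-\phi_n}$. Since $\db_x$ commutes with the integral in \eqref{Profile}, the first limit equals $D_S\Psi_c$ in $S^\circ$. The second limit is identified by \eqref{J}, with $\theta$ a compactly supported multiple of $V^{1/2}$. Hence $\Psi_c\in\dom q_S$. The lower bound follows from \eqref{Bessel} for $D_n\psi_n$ and $V^{1/2}\psi_n$.

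Let $V$ be confining. Then the norm of $\psi_n$ outside a large ball is uniformly small. On that ball we use a $\delta$-partition and \eqref{Poincare} with $\Phi=2\phi_n$. This represents $\psi_n$ as a finite sum $\sum\vartheta_ih_{n,i}e^{-\phi_n}$ plus an error of norm at most $C\delta$. The sum is tight by Lemma~\ref{LemTight}. Thus $\psi_n$ is tight. Every splitting subsequence has the profiles $\Psi_c$, so the whole sequence splits.
\end{proof}

\subsection{Identification of the limit operator}
Put $R_\eps=(H_\eps+1)^{-1}$ and $R_S=(H_S+1)^{-1}$. Let $v_n$ be bounded, with $(J_n^c)^*v_n\wto v_c$ for all $c$, and let $\psi_n=R_nv_n$. We claim that
\begin{equation}\label{Ident}
 (J_n^c)^*\psi_n\wto R_Sv_c .
\end{equation}
The energies of $\psi_n$ are bounded. It suffices to consider a subsequence along which Proposition~\ref{PropLift} applies and all the weak limits $\Psi_c$ exist.

Fix $c$ and an element $t=\theta_0Fe^{-\sigma_S}$ of the core in Proposition~\ref{PropCore}. Take $h_n$ from Proposition~\ref{PropLift} and set
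\[
 t_n=\theta h_ne^{-\phi_n},\qquad\theta(x+y)=\theta_0(x)\chi(|y|).
\]
Then $t_n\in\dom q_n$ and $D_nt_n=2(\db\theta)h_ne^{-\phi_n}$. The components of $\db\theta$ along $S^\perp$ vanish on $S$. Therefore $t_n$, $V^{1/2}t_n$ and $D_nt_n$ differ in norm by $o(1)$ from $J_n^ct$, $J_n^cV^{1/2}t$ and $J_n^cD_St$, respectively.

By \eqref{Weak}, we can pass to the limit in $q_n(t_n,\psi_n)+\la t_n,\psi_n\ra=\la t_n,v_n\ra$. The result is
\[
 q_S(t,\Psi_c)+\la t,\Psi_c\ra=\la t,v_c\ra .
\]
Since $\Psi_c\in\dom q_S$ and the functions $t$ span a core, \eqref{Ident} follows.

\subsection{End of the proof}
\paragraph{\textit{Case A1.}}
Take any $\eps_n\to0$ and any unit vectors $v_n$. Pass to a subsequence with $(J_n^c)^*v_n\wto v_c$. By \eqref{Ident} and Proposition~\ref{PropEnergy}, $\|R_nv_n-\sum J_n^cR_Sv_c\|\to0$. Also $R_S(J_n^c)^*v_n\to R_Sv_c$ in norm, because $R_S$ is compact. Hence
\begin{equation}\label{Func}
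 \Big\|f(H_\eps)-\sum_cJ_\eps^cf(H_S)(J_\eps^c)^*\Big\|\to0
\end{equation}
for $f(s)=(1+s)^{-1}$.

For $c\ne c'$, the operators $(J_\eps^c)^*J_\eps^{c'}$ tend weakly to zero. They therefore tend to zero in norm when placed between two compact operators. So \eqref{Func} holds for all positive powers of $(1+s)^{-1}$. By the Weierstrass theorem it holds for every continuous $f$ vanishing at infinity, and this includes \eqref{Main}.

The operator $\sum J_\eps^cR_S(J_\eps^c)^*$ has the same nonzero eigenvalues as the operator matrix with entries $R_S^{1/2}(J_\eps^c)^*J_\eps^{c'}R_{S'}^{1/2}$. This matrix converges in norm to $\bigoplus_cR_S$. The min-max principle now gives the convergence of the eigenvalues.

\smallskip
\paragraph{\textit{Case A2.}}
Let $v_n=J_n^c\Psi$ and $\psi_n=R_nv_n$. By \eqref{Ident},
\[
 q_n[\psi_n]+\|\psi_n\|^2=\la v_n,\psi_n\ra\to\la\Psi,R_S\Psi\ra=q_S[R_S\Psi]+\|R_S\Psi\|^2 .
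\]
The lower bound in Proposition~\ref{PropEnergy} then gives $\limsup\|\psi_n\|\le\|R_S\Psi\|$. By \eqref{Bessel}, $\|\psi_n-J_n^cR_S\Psi\|\to0$. There are finitely many channels, so A2 holds for $f(s)=(1+s)^{-1}$.

Iteration and the Weierstrass theorem extend A2 to continuous $f$ vanishing at infinity. For bounded continuous $f$, approximate $\Psi$ by $f_0(H_S)\Psi$ with $f_0$ continuous and compactly supported, and apply the result to $f_0$ and to $ff_0$. \qed

\section{Proof of Theorem \ref{T2}}

Let $t_\eps[\psi]$ and $b_\eps[\psi]$ denote the sum and the integral on the left side of \eqref{Pauli}. Then $0\le b_\eps\le t_\eps$, and the form of $H_\eps^g$ is $t_\eps[\psi]+\frac g2b_\eps[\psi]+\|V^{1/2}\psi\|^2$.

\subsection{Case B1}
We have $t_\eps+\frac g2b_\eps\ge\min\{1,1+g/2\}\,t_\eps$. Let $v_n\wto v$ and $\psi_n=(H_n^g+1)^{-1}v_n$. By the diamagnetic inequality, $|\psi_n|$ is bounded in $H^1(X)$. It is precompact in $L^2(X)$ since $V$ is confining.

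On a compact subset of $X^\circ$, the coefficients of $H_n^g$ coincide with those of \eqref{Formal} for large $n$. So a subsequence of $\psi_n$ converges to some $\psi$ weakly in $H^1_{\rm loc}(X^\circ)$ and almost everywhere. By the precompactness of $|\psi_n|$, it also converges in $L^2(X)$. The limit has finite magnetic and potential energy, and it solves the resolvent equation for \eqref{Formal} in $X^\circ$.

A function of finite energy belongs to the form domain of $H^F$; cf.\ \cite{LS}. Indeed, one cuts it off at infinity, replaces it by $\psi\min\{1,M/|\psi|\}$ with $M$ large, multiplies by logarithmic cutoffs which vanish near the collisions and have gradients small in $L^2$, and mollifies. Thus $\psi=(H^F+1)^{-1}v$. The diamagnetic argument also shows that $(H^F+1)^{-1}$ is compact. Since the weakly convergent sequence $v_n$ was arbitrary, the resolvents converge in norm.

\subsection{Case B2}
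Let $S=\{z_1=z_2\}$, take a nonzero $\theta\in C_c^\infty(S^\circ)$, and put
\[
 \psi=\eps^\alpha\theta(x)\chi\big(|y|/(L\eps)\big)e^{-\phi_\eps}.
\]
For fixed $L\ge1$, scaling gives
\[
 \|\psi\|^2=O(\eps^2),\qquad q_\eps[\psi]\le CL^{-2\alpha}+O(\eps^2),\qquad b_\eps[\psi]\ge c>0,
\]
with $C$ and $c$ independent of $L$. The form of $H_\eps^g$ equals $q_\eps+(1+g/2)b_\eps$, and $1+g/2<0$. It remains to choose $L$ large. \qed

\section{Proof of Theorem \ref{T3}}

The weight $\phi_\eps$ does not depend on the centre of mass $x\in T$, and the operator $H_T=-\Delta_x+|x|^2$ has lowest eigenvalue $2$. Separating this variable, we get $H_\eps\ge2$. If $\alpha N\ge2$, then $H_T$ occurs in the limit by \eqref{Threshold}, and the assertion follows from Theorem~\ref{T1}.

Let $\alpha N<2$, so that the limit is $H_X$. By the inequality between the geometric and arithmetic means,
\[
 e^{-2\sigma_X}\le\frac1N\sum_j\prod_{k\ne j}|z_j-z_k|^{-\alpha N}\in L^1_{\rm loc}(X).
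\]
By Proposition~\ref{PropCore}, the functions $\Psi=Ge^{-\sigma_X-|z|^2/2}$ with $G\in C_c^\infty(X)$ form a core of $q_X$. By rotation invariance we may assume that $G(e^{it}z)=e^{ilt}G(z)$ for an integer $l$. Then $2\bar z\cdot\db G=r\partial_rG-lG$, where $r=|z|$. Put $d\mu=e^{-2\sigma_X-|z|^2}dz$. Integration by parts in $r$ gives
\begin{equation}\label{Osc}
 q_X[\Psi]=4\int|\db G|^2d\mu+\big(2N-\alpha N(N-1)+2l\big)\int|G|^2d\mu .
\end{equation}
The same computation applies to $G=1$, that is, to \eqref{Chiral}. It therefore suffices to prove that
\begin{equation}\label{Gap}
 \int|\db G|^2d\mu\ge|l|\int|G|^2d\mu\qquad\text{for }l\le0 .
\end{equation}

We use a complex version of the argument for even functions in \cite{CFM}. By dominated convergence we may replace $d\mu$ by $e^{-\Phi}dz$, where
\[
 \Phi=|z|^2+\alpha\sum_{j<k}\log(|z_j-z_k|^2+\delta^2).
\]
This weight is smooth, so $\Box=\db^*\db$ is essentially self-adjoint on $C_c^\infty(X)$ in $L^2(X,e^{-\Phi})$. The complex Hessian of $\Phi$ is at least the identity. The Bochner--Kodaira identity \cite{H} for the form $\db G$ thus gives
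\[
 \|\Box G\|^2\ge\sum_k\|\db(\partial_{\bar z_k}G)\|^2+\|\db G\|^2 .
\]

Inequality \eqref{Gap} is trivial for $l=0$. Let $l<0$, and assume it for $l+1$. The functions $\partial_{\bar z_k}G$ have angular momentum $l+1$, so $\|\Box G\|^2\ge|l|\la G,\Box G\ra$. Hence $\Box$ has no spectrum in $(0,|l|)$ on the sector $l$. Its kernel consists of entire functions, and no nonzero entire function has negative angular momentum. This proves \eqref{Gap}. By \eqref{Osc}, the lowest eigenvalue of $H_X$ is $2N-\alpha N(N-1)$, and it is attained at \eqref{Chiral}. \qed

\end{document}
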